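\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\Sing{\operatorname{Sing}}
\def\Orb{\operatorname{Orb}}
\def\Ind{\operatorname{Ind}}
\def\Nuh{\operatorname{Nuh}}
\def\pr{\operatorname{pr}}
\def\eps{\varepsilon}

\begin{document}
\title{On the Lyapunov exponents of generic incompressible flows with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
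The Ma\~n\'e--Bochi dichotomy between zero Lyapunov exponents and global domination is known for conservative diffeomorphisms in every dimension, and for incompressible flows in dimension three. We prove it for incompressible flows in \emph{every} dimension, singularities allowed. For a $C^1$-generic divergence-free vector field, either all Lyapunov exponents vanish almost everywhere, or the field has no singularity and is nonuniformly Anosov. Thus, generically, one singularity forces zero metric entropy on the whole manifold. We deduce that Pesin's entropy formula and the continuity of the metric entropy are $C^1$-generic for incompressible flows.
\end{abstract}

\section{Introduction}

Ma\~n\'e \cite{Ma83} started a program to show that a $C^1$-generic conservative system has non-zero Lyapunov exponents only when a uniform structure forces them. For diffeomorphisms this program is complete. Bochi \cite{Bo02} treated surfaces. After the works of Bochi--Viana \cite{BoV} and Avila--Bochi \cite{AvB}, Avila, Crovisier and Wilkinson \cite{ACW} proved that a generic volume-preserving diffeomorphism either has zero exponents almost everywhere, or is ergodic and nonuniformly Anosov. For three-dimensional incompressible flows the dichotomy is due to Bessa \cite{Be07} in the absence of singularities, and to Ara\'ujo--Bessa \cite{ArB} in general.

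For flows in higher dimension, the best result we know is that of Bessa--Rocha \cite{BR13}: generically, almost every orbit has zero exponents or carries a dominated splitting. This is a statement about individual orbits. It allows the two behaviors to coexist, it allows an orbit to have both zero and non-zero normal exponents, and it allows dominated sets of positive volume to accumulate on singularities. We show that none of these happens.

\bigskip

Throughout, $M$ is a closed connected oriented Riemannian manifold of dimension $d\ge3$, $m$ is its normalized volume, and $n=d-1$. Let $\cX^1_m(M)$ be the Banach space of divergence-free $C^1$ vector fields. For $X\in\cX^1_m(M)$ we write $\varphi_t=\varphi^X_t$ for its flow, $\Phi_t=D\varphi_t$ for the tangent flow and $\Sing(X)$ for the set of its zeros. At a regular point $x$, let $\pi_x$ be the orthogonal projection onto $N_x=X(x)^\perp$. The \emph{linear Poincar\'e flow} is $\psi_t=\pi_{\varphi_t(x)}\circ\Phi_t|_{N_x}$. At almost every regular point it has Lyapunov exponents
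$$\lambda_1(x)\le\dots\le\lambda_n(x).$$
The exponents of $\Phi_t$ are these, together with a zero for the flow direction.

A $\psi_t$-invariant splitting $N=E\oplus F$ over an invariant set of regular points is \emph{$l$-dominated of index $i$}, where $1\le i\le n-1$, if $\dim E=i$ and
$$\|\psi_t|_{E(x)}\|\cdot\|\psi_{-t}|_{F(\varphi_t(x))}\|\le1/2$$
for all $x$ in the set and all $t\ge l$. It is \emph{dominated} if this holds for some $l$.

\begin{Definition}
A field $X\in\cX^1_m(M)$ is \emph{nonuniformly Anosov} if it has no singularity, its linear Poincar\'e flow has a dominated splitting of some index $i$ over all of $M$, and $\lambda_i<0<\lambda_{i+1}$ almost everywhere.
\end{Definition}

\begin{theoremalph}\label{Thm:dichotomy}
There is a residual set $\cR\subset\cX^1_m(M)$ such that every $X\in\cR$ satisfies one of the following:
\begin{enumerate}
\item all Lyapunov exponents of $X$ vanish at $m$-almost every point;
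\item $X$ is nonuniformly Anosov.
\end{enumerate}
In the second case $m$ is ergodic, and the Oseledets splitting of $\psi_t$ agrees almost everywhere with a dominated splitting over $M$.
\end{theoremalph}

One cannot replace ``nonuniformly Anosov'' by ``Anosov'', as one sees near the suspension of the example of Shub--Wilkinson \cite{SW}. Nor does the theorem follow from the one for diffeomorphisms. Time-one maps are not generic diffeomorphisms, a flow with a singularity has no global cross-section, and domination for $\psi_t$ does not give domination for $\Phi_t$.

On every $M$, the fields with a hyperbolic singularity form a non-empty open set. There we get a statement with no counterpart for diffeomorphisms.

\begin{theoremalph}\label{Thm:singular}
If $X\in\cR$ has a singularity, then all its Lyapunov exponents vanish almost everywhere, and the regular orbits carrying a dominated splitting fill a set of zero volume. The same conclusions hold for every $X\in\cR$ if the Euler characteristic of $M$ is non-zero, or if $M=S^d$ with $d\equiv1\pmod4$.
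\end{theoremalph}

Genericity is needed here: by Hu--Pesin--Talitskaya \cite{HPT}, every $M$ carries a smooth incompressible flow with non-zero normal exponents.

Let $h_m(X)$ be the entropy of $\varphi^X_1$ with respect to $m$. Bessa--Varandas \cite{BeV} obtained the next theorem for $d=3$. The generic continuity of $h_m$ in higher dimension is recorded as an open question in \cite[\S3.5]{CV}.

\begin{theoremalph}\label{Thm:entropy}
Every $X\in\cR$ is a continuity point of $h_m:\cX^1_m(M)\to\RR$, and
$$h_m(X)=\int\sum_{j=1}^n\max\{\lambda_j,0\}\,dm .$$
Moreover, $h_m(X)>0$ if and only if $X$ has no singularity and $\psi_t$ has a dominated splitting over $M$.
\end{theoremalph}

\paragraph{Further remarks.}
In dimension three, Ara\'ujo and Bessa first separate a dominated set of positive volume from the singularities, using the Lorenz-like theory, and then apply uniform hyperbolicity. In higher dimension domination does not give hyperbolicity. We work in the opposite order and exclude the singularities last.

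What makes this possible is the method used by Wen--Yang \cite{WY} for robustly transitive sets, which rests on the extended linear Poincar\'e flow of Li--Gan--Wen \cite{LGW}. We take three things from it. Domination is studied on the sphere bundle, where it lives on compact sets and survives perturbations. The cocycle is reparametrized by the flow speed, which does not change its exponents for measures giving no weight to singularities \cite[Section 5]{WY}. Finally, over a singularity the extended splitting has to match the linearized flow \cite[Section 4]{WY}.

The global plan comes from diffeomorphisms. Section~\ref{Sec:nuh} follows the strategy of \cite{AvB}. Proposition~\ref{Pro:perturbation} is the counterpart of \cite[Theorem C]{ACW}, and we use it as that theorem is used there. The mechanism which moves central exponents is due to \cite{SW,BaB} (see \cite{BR07} for flows), and the use of separated scales to get a law of large numbers is due to \cite{Bo10,ACW}. Our construction differs in that it uses no towers. It takes place near one fixed cross-section, and its $C^1$ size does not depend on the distance from this section to the singularities.

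\section{Preliminary}

Let $\cO\subset\cX^1_m(M)$ be the open set of fields whose singularities are all hyperbolic, hence finite in number. It is dense \cite{Ro}. ``Smooth'' means $C^\infty$; smooth fields are dense in $\cX^1_m(M)$ by Zuppa \cite{Zu}. For a bounded measurable function $f$ we put
$$f^*_X=\lim_{T\to+\infty}\frac1T\int_0^Tf\circ\varphi^X_t\,dt .$$
Two submanifolds \emph{meet transversally} if at some common point their tangent spaces span that of $M$. The index $\Ind(P)$ of a hyperbolic periodic orbit is $\dim W^s(P)-1$, and $P_Y$ is its continuation for a nearby field $Y$.

\paragraph{The extended linear Poincar\'e flow.}
On the unit sphere bundle $SM$, consider the flow $\Phi^\#_t(e)=\Phi_t(e)/\|\Phi_t(e)\|$ and the bundle $N_e=e^\perp$, with orthogonal projections $\pi_e$. Following \cite{LGW}, set
$$\tilde\psi_t|_{N_e}=\pi_{\Phi^\#_t(e)}\circ\Phi_t,\qquad
\psi^*_t|_{N_e}=\|\Phi_t(e)\|^{-1}\,\tilde\psi_t|_{N_e}.$$
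These are linear cocycles over a compact base, and they depend continuously on $(X,e,t)$. A regular point $x$ lifts to $u_X(x)=X(x)/\|X(x)\|$. At this vector $\tilde\psi_t$ is $\psi_t$, and $\psi^*_t$ is Liao's rescaled linear Poincar\'e flow.

Let $X\in\cO$. For almost every $x$, the limit of $t^{-1}\log\|\Phi_t(u_X(x))\|$ exists by Birkhoff's theorem, and it is zero by recurrence. So $\psi_t$ and $\psi^*_t$ have the same exponents. Since $|\det\psi_t|=\|\Phi_t(u_X(x))\|^{-1}$, we also get
\begin{equation}\label{e:sum}
\lambda_1+\dots+\lambda_n=0\quad\text{almost everywhere.}
\end{equation}

Dominated splittings of $\tilde\psi_t$ are defined as for $\psi_t$. We use their standard properties \cite[Appendix B]{BDV}. They are unique for a given index, nested for different indices, and continuous. They extend to the closure in $SM$, and they persist on nearby invariant sets of nearby cocycles.

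Fix a countable family $\cQ$ of compact subsets of $SM$ which contains arbitrarily small neighborhoods of every compact set. For $Q\in\cQ$ and $Y\in\cO$, let $\Gamma_Q(Y)$ be the maximal $\Phi^\#_t$-invariant subset of $Q$, and put
$$\Lambda_Q(Y)=\{x\notin\Sing(Y):u_Y(x)\in\Gamma_Q(Y)\}.$$
This set may accumulate on singularities. Let $\cU_{Q,i}$ be the set of $Y\in\cO$ for which $\Gamma_Q(Y)$ is empty or has a dominated splitting of index $i$. The properties above give the following.

\begin{Lemma}\label{Lem:robust}
The set $\cU_{Q,i}$ is open, and on it the splitting at $e\in\Gamma_Q(Y)$ depends continuously on $(Y,e)$. If a regular orbit of $X\in\cO$ has a dominated splitting of index $i$ for each $i$ in a set $I$, then it lies in $\Lambda_Q(X)$ for some $Q\in\cQ$ with $X\in\bigcap_{i\in I}\cU_{Q,i}$.
\end{Lemma}

For $Y\in\cU_{Q,i}$ and an integer $l\ge1$, the \emph{hyperbolic block} $B_{Q,i,l}(Y)$ is the set of $x\in\Lambda_Q(Y)$ such that the splitting $E\oplus F$ is $l$-dominated along $\Orb(x)$ and, for all $k\ge1$,
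\begin{equation}\label{e:block}
\prod_{j=0}^{k-1}\|\psi^*_l|_{E(\varphi_{jl}(x))}\|\le{\rm e}^{-k},\qquad
\prod_{j=0}^{k-1}\|\psi^*_{-l}|_{F(\varphi_{-jl}(x))}\|\le{\rm e}^{-k}.
\end{equation}

\paragraph{Sectional Poincar\'e maps.}
For a regular point $x$ of $Y$ and $v\in N_x$, put $\chi_x(v)=\exp_x(\|Y(x)\|v)$. Given $l$, the rescaled sectional Poincar\'e map $g_x$ and the transition time $\tau_x$ are defined near $0\in N_x$ by
$$\chi_{\varphi_l(x)}(g_x(v))=\varphi_{\tau_x(v)}(\chi_x(v)),\qquad\tau_x(0)=l.$$
We write $N_x(\beta)$ for the closed ball of radius $\beta$. The next lemma is Liao's estimate \cite{Li}; see \cite[Section 2]{GY}.

\begin{Lemma}\label{Lem:Liao}
Given $X$ and $l$, there is $C>0$ with the following property. For every $\eps>0$ there are $\beta>0$ and a neighborhood $\cV$ of $X$ such that, for every $Y\in\cV$ and every regular point $x$ of $Y$, the maps $g_x$ and $\tau_x$ are defined and $C^1$ on $N_x(\beta)$, and
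$$\|Dg_x(v)-\psi^*_l|_{N_x}\|\le\eps,\qquad|\tau_x(v)-l|\le C\|v\|.$$
\end{Lemma}

The constants are uniform in $x$ and $Y$ for two reasons. At scale $\|Y(x)\|$ around $x$, the rescaled field is uniformly Lipschitz and has norm one at the center. Also, $\Phi^Y_t$ is uniformly close to the uniformly continuous map $\Phi^X_t$.

We also need the Hadamard--Perron theorem (see \cite[Section 6.2]{KH}) in the following form. Direct sums carry the maximum of the two Euclidean norms.

\begin{Lemma}\label{Lem:HP}
For every $C>1$ there is $\eps>0$ as follows. Let $A_j:N_j\to N_{j+1}$, $j\in\ZZ$, be linear maps preserving splittings $N_j=E_j\oplus F_j$, with
$$\|A_j^{\pm1}\|\le C,\qquad\|A_j|_{E_j}\|\le3/4,\qquad\|A_j^{-1}|_{F_{j+1}}\|\le3/4.$$
Let $\hat g_j:N_j(\beta)\to N_{j+1}$ be $C^1$ maps with $\|D\hat g_j-A_j\|\le\eps$ and $\|\hat g_j(0)\|\le\eps\beta$. Then exactly one full orbit $(v_j)$ stays in the balls $N_j(\beta)$. It is hyperbolic, and $\sup\|v_j\|\le8\sup\|\hat g_j(0)\|$. The points of $N_0(\beta)$ whose forward orbits stay in the balls form a $C^1$ graph over $E_0(\beta)$ of slope at most $1/10$, and these orbits approach $(v_j)$ at a uniform exponential rate. The same holds for backward orbits, with $F_0$ in place of $E_0$.
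\end{Lemma}

\paragraph{Pesin theory.}
For $Y\in\cO$, let $\Nuh(Y)$ be the set of points where $\lambda_1,\dots,\lambda_n$ exist and are all non-zero. Suppose that $Y$ is smooth. For almost every $x\in\Nuh(Y)$, the points $y$ such that $d(\varphi_t(x),\varphi_t(y))\to0$ exponentially as $t\to+\infty$ form an immersed manifold $W^{ss}(x)$. Its dimension is the number of negative exponents. Let $W^s(x)$ be its saturation by the flow, and define $W^{uu}(x)$ and $W^u(x)$ symmetrically. The stable manifold theorem and absolute continuity, applied to $\varphi_1$, give the following \cite{PS,BP}.
\begin{itemize}
\item[(P1)] For almost every $x\in\Nuh(Y)$, if a compact set $A$ satisfies $d(\varphi_t(x),\varphi_t(y))\le C{\rm e}^{-ct}$ for some $C,c>0$ and all $y\in A$, $t\ge0$, then $A$ lies in an embedded disc of $W^{ss}(x)$.
\item[(P2)] A set of full volume has full Lebesgue measure in $W^{uu}(x)$ for almost every $x\in\Nuh(Y)$.
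\item[(P3)] Let $A\subset\Nuh(Y)$ be measurable and invariant. For almost every $y\in A$, every smooth disc which meets $W^{ss}(y)$ transversally meets $\bigcup_{y'\in A}W^{ss}(y')$ in a set of positive Lebesgue measure in the disc.
\end{itemize}
The next lemma is the Hopf argument, in the spirit of \cite{RRTU}. The two points in it may have different numbers of negative exponents.

\begin{Lemma}\label{Lem:Hopf}
Let $Y\in\cO$ be smooth and let $f$ be continuous. There is a subset $H$ of full measure in $\Nuh(Y)$ such that, for $x,y\in H$:
\begin{enumerate}
\item $W^u(x)\subset\overline{\Orb(x)}$;
\item if $W^u(x)$ meets $W^s(y)$ transversally, then $f^*_Y(x)=f^*_Y(y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Almost every point is backward recurrent and has equal forward and backward averages of $f$. These properties are flow invariant. By (P2), for almost every $x$ they hold at $x$ and at almost every $z\in W^u(x)$. Such a point satisfies $z\in\alpha(z)=\alpha(x)$ and $f^*_Y(z)=f^*_Y(x)$. This gives Item 1.

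Require also that $y$ satisfy (P3) for $A=\{f^*_Y\in I\}\cap\Nuh(Y)$, for every rational open interval $I$ containing $f^*_Y(y)$. Under the hypothesis of Item 2, the flow invariant manifold $W^u(x)$ meets $W^{ss}(y)$ transversally. So $f^*_Y\in I$ on a set of positive measure in $W^u(x)$, and therefore $f^*_Y(x)\in I$.
\end{proof}

\paragraph{Generic results.}
A family of sets $A(Y)\subset M\setminus\Sing(Y)$, indexed by an open subset of $\cO$, is \emph{closed} if $\{(Y,x):x\in A(Y)\}$ is closed in $\{(Y,x):Y(x)\ne0\}$. In this case $Y_k\to X$ implies $\limsup A(Y_k)\subset A(X)\cup\Sing(X)$, so
\begin{equation}\label{e:closed}
m(A(Y)\setminus A(X))\to0\quad\text{as }Y\to X.
\end{equation}
The families $\Lambda_Q$ and $B_{Q,i,l}$ are closed. So is the family $K_U(Y)$ of regular points whose orbit avoids an open set $U$. We fix a countable base of non-empty open sets $U$, and a countable dense set $\mathcal F\subset C^0(M)$. For $1\le p<q\le n-1$, put
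$$z_{Q,p,q}(Y)=m\{x\in\Lambda_Q(Y):\lambda_{p+1}(Y,x)+\dots+\lambda_q(Y,x)=0\}.$$

\begin{Proposition}\label{Pro:generic}
There is a residual set $\cR\subset\cO$, with $\cR=-\cR$, such that every $X\in\cR$ has the following properties.
\begin{enumerate}
\item $X$ has at most countably many periodic orbits.
\item $X$ is topologically mixing.
\item For almost every $x$ and every $i$ with $\lambda_i(x)<\lambda_{i+1}(x)$, the orbit of $x$ has a dominated splitting of index $i$.
\item For $f\in\mathcal F$, one has $f^*_Y\to f^*_X$ in $L^1(m)$ as $Y\to X$ in $\cX^1_m(M)$.
\item If $A$ is one of the families $K_U$, $B_{Q,i,l}$ and is defined at $X$, then $m(A(Y)\triangle A(X))\to0$ as $Y\to X$ in $\cX^1_m(M)$.
\item The restriction of each $z_{Q,p,q}$ to $\cR$ is continuous at $X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Item 1 is due to Robinson \cite{Ro}, and Item 2 to Bessa \cite{Be08}, following \cite{BC}. Item 3 is the theorem of Bessa--Rocha; it is obtained index by index in \cite[Section 3, proof of Theorem 1]{BR13}.

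The map $Y\mapsto f^*_Y\in L^1(m)$ is a pointwise limit of continuous maps, so its continuity points are residual. By \eqref{e:closed}, $Y\mapsto m(A(Y))$ is upper semicontinuous. Item 5 holds at its continuity points, which are residual in its domain. Finally, the set of pairs $(Y,x)$ defining $z_{Q,p,q}$ is Borel, so $z_{Q,p,q}$ is a Borel function. Its restriction to some residual set is therefore continuous \cite[Theorem 8.38]{Ke}. Intersect these countably many sets and their images under $Y\mapsto-Y$.
\end{proof}

In Items 4 and 5 the field $Y$ need not be generic. In particular it may be smooth.

\paragraph{Connecting invariant manifolds.}
We use the connecting lemma of Hayashi and Wen--Xia \cite{WX} in its divergence-free form (see \cite{Be08}). Let $z$ be a regular non-periodic point of $X$, and let $\cU$ be a neighborhood of $X$ in $\cX^1_m(M)$. The lemma gives $L,T>1$ such that the following holds for all small $\delta$. Put $\Delta=\bigcup_{t\in[0,T]}B(\varphi_t(z),\delta)$. If $x,y\notin\Delta$, and the forward orbit of $x$ and the backward orbit of $y$ enter $B(z,\delta/L)$, then some $Y\in\cU$ equal to $X$ off $\Delta$ has an orbit going from $x$ to $y$. Here is a standard consequence.

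\begin{Lemma}\label{Lem:connect}
Let $X\in\cR$, and let $P,P'$ be hyperbolic periodic orbits of $X$, possibly equal, with $\Ind(P)\le\Ind(P')$.
\begin{enumerate}
\item For every non-empty open set $U$, $X$ is a limit of smooth fields $Y$ such that $W^u(P_Y)$ meets $U$.
\item $X$ is a limit of smooth fields $Y$ such that $W^u(P_Y)$ meets $W^s(P'_Y)$ transversally.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $z\in W^u(P)\setminus P$ and $x=\varphi_{-1}(z)$. Take $y\in U\setminus\varphi_{[0,T]}(z)$ with dense backward orbit. For small $\delta$, the tube $\Delta$ avoids $y$ and the closure of the backward orbit of $x$. The connecting lemma puts $y$ on $W^u(P)$. The condition in Item 1 is open, so the new field can be taken smooth.

By Item 1 and Baire's theorem, after a small perturbation $W^u(P)$ is dense. Take $z\in W^s(P')\setminus P'$ and $y=\varphi_{T+1}(z)$. For small $\delta$, the tube avoids a small local unstable manifold of $P$ and the closure of the forward orbit of $y$. Some point $x$ of this local manifold has a forward orbit entering $B(z,\delta/L)$. The connecting lemma gives an orbit in $W^u(P)\cap W^s(P')$.

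Fix a small flow box crossed once by this orbit. Choose smooth divergence-free fields $Z_1,\dots,Z_n$ supported in the box which move the exit point in $n$ independent directions. By the inverse function theorem, every sufficiently close smooth field again has a connecting orbit after adding a small combination of the $Z_j$. The dimensions of the two manifolds add up to at least $d+1$. So an arbitrarily small volume-preserving rotation of the holonomy around this orbit makes the intersection transverse.
\end{proof}

\section{The singularities in dominated sets}

In this section we match the extended splitting with the linearized flow at a singularity. The first lemma is a short form of the computation in \cite[Lemma 4.3]{LGW} and \cite[Lemma 4.3]{WY}.

\begin{Lemma}\label{Lem:matching}
Let $\sigma\in\Sing(X)$, and suppose that the smallest and the largest real parts $a_-,a_+$ of the eigenvalues of $DX(\sigma)$ are different. Let $v_-,v_+$ be non-zero vectors in the corresponding sums of generalized eigenspaces, such that $e=v_-+v_+$ is a unit vector. Then $\tilde\psi_t$ has no dominated splitting over the orbit of $e$.
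\end{Lemma}

\begin{proof}
Suppose that $E\oplus F$ is such a splitting. The vector $w=\pi_e(v_-)=-\pi_e(v_+)$ is non-zero. As $t\to+\infty$,
$$\|\tilde\psi_t(w)\|=\|\pi_{\Phi^\#_t(e)}\Phi_t(v_-)\|\le{\rm e}^{a_-t+o(t)}.$$
Since $\|\tilde\psi_{-t}\|\le\|\Phi_{-t}\|$, a unit vector $u\in E(e)$ satisfies
$$\|\tilde\psi_t(u)\|\ge\|\Phi_{-t}|_{T_\sigma M}\|^{-1}={\rm e}^{a_-t+o(t)}.$$
If $w$ had a non-zero component in $F(e)$, the ratio $\|\tilde\psi_t(w)\|/\|\tilde\psi_t(u)\|$ would grow exponentially. Hence $w\in E(e)$. The same argument for $t\to-\infty$, with $v_+$, gives $w\in F(e)$. This is a contradiction.
\end{proof}

The following consequence goes back to Doering \cite{Do} and Vivier \cite{Vi}.

\begin{Proposition}\label{Pro:nosingularity}
If a dense orbit of $X\in\cO$ has a dominated splitting of index $i$, then $X$ has no singularity and the splitting extends to a dominated splitting over $M$.
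\end{Proposition}

\begin{proof}
The splitting extends to the closure $\Gamma\subset SM$ of the lifted orbit, and $\Gamma$ contains $u_X(x)$ for every regular $x$. Suppose that $\sigma$ is a singularity. For every unit vector $e\in T_\sigma M$,
$$u_X\big(\exp_\sigma(s\,DX(\sigma)^{-1}e)\big)\to e\quad\text{as }s\to0^+.$$
So $\Gamma$ contains the whole sphere over $\sigma$. Since $DX(\sigma)$ is hyperbolic and has zero trace, $a_-<0<a_+$. This contradicts Lemma~\ref{Lem:matching}.
\end{proof}

\section{The periodic orbits near hyperbolic blocks}

The orbits in a hyperbolic block may pass arbitrarily close to singularities. In this section we show that they are nevertheless linked to periodic orbits, in a way that survives $C^1$ perturbations.

\begin{Lemma}\label{Lem:blocks}
For $X\in\cR$, the union of the hyperbolic blocks of $X$ equals $\Nuh(X)$ up to a null set.
\end{Lemma}

\begin{proof}
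By \eqref{e:block}, $\lambda_i<0<\lambda_{i+1}$ almost everywhere on $B_{Q,i,l}(X)$. Conversely, by Lemma~\ref{Lem:robust} and Item 3 of Proposition~\ref{Pro:generic}, almost all of $\Nuh(X)$ is covered by countably many invariant sets
$$A=\{x\in\Lambda_Q(X):\lambda_i(x)<-2c,\ \lambda_{i+1}(x)>2c\},$$
with $X\in\cU_{Q,i}$ and $c>0$. The uniformly bounded functions $f_l=l^{-1}\log\|\psi^*_l|_E\|$ converge to $\lambda_i$ in $L^1(A)$. Apply the maximal ergodic inequality to $\varphi_l$ and $|f_l-\lambda_i|$. Outside a subset of $A$ of measure at most $\|f_l-\lambda_i\|_{L^1(A)}/c$, all the Birkhoff averages of $f_l$ are at most $-c$. For $l\ge1/c$ this gives the first inequality in \eqref{e:block}. The second is symmetric, and the splitting is $l$-dominated for large $l$. Thus $m(A\setminus B_{Q,i,l}(X))\to0$ as $l\to\infty$.
\end{proof}

\begin{Proposition}\label{Pro:periodic}
Let $X\in\cU_{Q,i}$ and $B=B_{Q,i,l}$. Suppose that $x\in B(X)$, and that $\varphi_{kl}(x)\in B(X)$ and $\varphi_{kl}(x)\to x$ along a sequence $k\to+\infty$. Then there are a hyperbolic periodic orbit $P$ of index $i$ and neighborhoods $V$ of $x$ and $\cV$ of $X$ with the following property. For every smooth $Y\in\cV$ and almost every $y\in B(Y)\cap V$, the manifold $W^u(y)$ meets $W^s(P_Y)$ transversally, and $W^s(y)$ meets $W^u(P_Y)$ transversally.
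\end{Proposition}

\begin{proof}
We use weights, as in the shadowing lemma of Liao and Gan \cite{Ga}. The angle between $E$ and $F$ is bounded below for fields near $X$, so we may use the norms of Lemma~\ref{Lem:HP}. For $Y$ near $X$ and $y\in B(Y)$, put
$$y_j=\varphi_{jl}(y),\qquad a_j=\|\psi^*_l|_{E(y_j)}\|,\qquad b_j=\|\psi^*_{-l}|_{F(y_{j+1})}\|^{-1}.$$
By compactness of $SM$, these numbers are uniformly bounded away from $0$ and $\infty$. By domination, $2a_j\le b_j$. Suppose that numbers $w_j\in(0,1]$ satisfy
\begin{equation}\label{e:weights}
\tfrac43a_j\le w_{j+1}/w_j\le\tfrac34b_j .
\end{equation}
Then the linear parts of the maps $\hat g_j(v)=w_{j+1}^{-1}g_{y_j}(w_jv)$ satisfy the conditions of Lemma~\ref{Lem:HP} with a uniform $C$. By Lemma~\ref{Lem:Liao}, there is $\beta>0$ such that $D\hat g_j$ is within $\eps/2$ of the linear part on the $\beta$-ball. This $\beta$ does not depend on $y$, on the weights, or on $Y$ in a small neighborhood of $X$.

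\smallskip
\emph{Invariant discs.} Take $w_j=\prod_{r=0}^{j-1}(4a_r/3)$ for $j\ge0$. Then \eqref{e:weights} holds, and $w_j\le2^{-j}$ by \eqref{e:block}. Complete the sequence $(\hat g_j)$ by linear maps for $j<0$. Lemma~\ref{Lem:HP} gives a graph through $0$ over the $\beta$-ball of $E(y)$, of slope at most $1/10$, whose points satisfy
$$\|g_{y_{j-1}}\circ\dots\circ g_{y_0}(v)\|\le2^{-j}\beta.$$
Let $D^s_Y(y)$ be its image under $\chi_y$. Along these orbits the transition times differ from $l$ by $O(2^{-j})$. Summing the differences gives a continuous function $s$ on $D^s_Y(y)$ such that $d(\varphi_{t+s(z)}(z),\varphi_t(y))$ tends to zero exponentially, uniformly in $z$. If $Y$ is smooth, (P1) and equality of dimensions show that, for almost every $y\in B(Y)$, flowing the interior of $D^s_Y(y)$ for a short time gives an open piece of $W^s(y)$. Reversing time, we get discs $D^u_Y(y)$.

\smallskip
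\emph{The periodic orbit.} Take $Y=X$, $y=x$, and a large $k$ in the given sequence. For $0\le j\le k$, put
$$w_j=\max\Big\{\prod_{r=0}^{j-1}\frac{4a_r}3,\ \prod_{r=j}^{k-1}\frac4{3b_r}\Big\}.$$
Both products satisfy \eqref{e:weights}, hence so does their maximum. Since $x$ and $x_k$ lie in $B(X)$, we have $w_j\le1$ and $w_0=w_k=1$.

Compose $\hat g_{k-1}$ with the short holonomy from the section at $x_k$ to the section at $x$, read in the charts $\chi$. As $k\to\infty$, this holonomy becomes arbitrarily $C^1$ close to a linear isometry respecting the splittings, because $x$ is regular and the splitting is continuous. Repeat the resulting $k$ maps periodically and apply Lemma~\ref{Lem:HP}. By uniqueness, the orbit staying in the balls is periodic. It gives a hyperbolic periodic orbit $P$ of index $i$. In the chart $\chi_x$, the manifolds $W^s(P)$ and $W^u(P)$ contain graphs of slope at most $1/10$ over the $\beta$-balls of $E(x)$ and $F(x)$. Fix $k$ so large that both graphs pass within $\beta/100$ of the origin.

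\smallskip
\emph{The intersections.} Let $Y$ be close to $X$, and let $y\in B(Y)$ be close to $x$. Project $D^s_Y(y)$ and $D^u_Y(y)$ along the flow to the fixed section at $x$. By Lemma~\ref{Lem:robust}, the projections contain graphs over the $\beta/2$-balls of $E(x)$ and $F(x)$, of slope at most $1/5$, passing within $\beta/50$ of the origin. So do $W^s(P_Y)$ and $W^u(P_Y)$. Any such graph over $E(x)$ crosses any such graph over $F(x)$ transversally in the section. The proposition follows.
\end{proof}

\section{Nonuniform hyperbolicity}\label{Sec:nuh}

Pesin theory does not apply to a $C^1$ field. As in \cite{AvB}, we apply it to smooth approximations and pass to the limit.

\begin{Theorem}\label{Thm:nuh}
Let $X\in\cR$ and suppose that $m(\Nuh(X))>0$. Then the restriction of $m$ to $\Nuh(X)$ is ergodic, and almost every point of $\Nuh(X)$ has a dense orbit. Moreover, $X$ has no singularity, and there is a dominated splitting over $M$ whose index is the number of negative exponents on $\Nuh(X)$.
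\end{Theorem}

\begin{proof}
By Poincar\'e recurrence, almost every point of each block satisfies the hypothesis of Proposition~\ref{Pro:periodic}. By Lemma~\ref{Lem:blocks} and Lindel\"of's theorem, there are countably many triples $(B_a,V_a,P_a)$ given by that proposition such that the sets
$$C_a(Y)=B_a(Y)\cap V_a$$
cover almost all of $\Nuh(X)$ when $Y=X$. By Item 5 of Proposition~\ref{Pro:generic}, $m(C_a(Y)\triangle C_a(X))\to0$ as $Y\to X$.

Take two triples, possibly equal, with $\Ind(P_a)\le\Ind(P_b)$. Lemma~\ref{Lem:connect} gives smooth fields $Y_k\to X$ for which the continuations of $W^u(P_a)$ and $W^s(P_b)$ meet transversally. Let $k$ be large. By Proposition~\ref{Pro:periodic} and the inclination lemma, $W^u(x)$ meets $W^s(y)$ transversally for almost every $x\in C_a(Y_k)$ and $y\in C_b(Y_k)$. By Lemma~\ref{Lem:Hopf}, for $f\in\mathcal F$,
$$\int_{C_a(Y_k)}\int_{C_b(Y_k)}|f^*_{Y_k}(x)-f^*_{Y_k}(y)|\,dm(y)\,dm(x)=0.$$
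By Items 4 and 5 of Proposition~\ref{Pro:generic}, this equality passes to $X$. Hence each $f^*_X$ is almost everywhere constant on $\Nuh(X)$, which proves ergodicity.

Now fix a triple and a basic open set $U$. Choose smooth fields $Y_k\to X$ for which the continuation of $W^u(P_a)$ meets $U$. For large $k$ and almost every $x\in C_a(Y_k)$, the inclination lemma shows that $W^u(x)$ meets $U$. By Lemma~\ref{Lem:Hopf}, so does $\Orb(x)$. Thus $m(C_a(Y_k)\cap K_U(Y_k))=0$. By Item 5 again, $m(C_a(X)\cap K_U(X))=0$. So almost every point of $\Nuh(X)$ has a dense orbit.

By Item 3, one of these orbits has a dominated splitting of the stated index. Proposition~\ref{Pro:nosingularity} completes the proof.
\end{proof}

\section{Zero Lyapunov exponents}

In this section we exclude orbits with both zero and non-zero normal exponents, and then prove Theorems~\ref{Thm:dichotomy} and~\ref{Thm:singular}.

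Fix $1\le p<q\le n-1$ and $X\in\cU_{Q,p}\cap\cU_{Q,q}$, and put $\Lambda=\Lambda_Q(X)$. For $Y$ near $X$ there is a dominated splitting $N=E\oplus E^c\oplus F$ over $\Gamma_Q(Y)$, with $\dim E=p$ and $\dim E^c=q-p$. Put $G=E^c\oplus F$ and, for $x\in\Lambda_Q(Y)$,
$$S^Y_t(x)=\log|\det\psi^Y_t|_{G(x)}|-\log|\det\psi^Y_t|_{F(x)}|.$$
This cocycle is additive, and $S^Y_t/t$ is bounded uniformly in $x$, in $t$ and in $Y$ near $X$. Almost everywhere on $\Lambda_Q(Y)$, the ratio $S^Y_t/t$ converges to
$$J_Y=\lambda_{p+1}(Y,\cdot)+\dots+\lambda_q(Y,\cdot).$$

\begin{Proposition}\label{Pro:perturbation}
Suppose that the periodic points of $X$ have zero volume, and that $J_X\ge0$ almost everywhere on $\Lambda$. Then for every $\eps>0$, every neighborhood $\cU$ of $X$ contains a non-empty open set of fields $Y$ such that
$$m\{x\in\Lambda_Q(Y):J_Y(x)\le0\}<\eps.$$
\end{Proposition}

We begin with the linear part of the proof. If a subspace of $N_x$, $x\in\Lambda$, is the graph of a linear map $F\to E\oplus E^c$ or $G\to E$, the norm of that map is called its \emph{slope}. By domination, there are $C_0\ge1$ and $c>0$ such that $\psi_t=\psi^X_t$ multiplies slopes by at most $C_0{\rm e}^{-ct}$ for $t\ge0$. The \emph{projected volume} on a graph is the pull-back of the volume of $F$, or of $G$, by the projection $\pr_F$, or $\pr_G$, given by the splitting.

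A linear map $R:N_x\to N_x$ is \emph{admissible} if
$$\det R=1,\qquad(R-I)N_x\subset G(x),\qquad\|R-I\|\le\eps_0.$$
Here $\eps_0$ is fixed so small that $R$ sends graphs of slope at most $C_0$ to graphs of slope at most $2C_0$, and multiplies their projected volume by a factor in $[1/2,2]$. Put $\theta(R)=-\log\det(\pr_F\circ R|_{F(x)})$.

\begin{Lemma}\label{Lem:linear}
For every $b>0$ there are $L\ge2$ and $C_1>0$ as follows. Let $x\in\Lambda$, and let $0\le t_1<\dots<t_r\le T$ satisfy $t_{\nu+1}-t_\nu\ge L$. Let $R_\nu$ be admissible at $\varphi_{t_\nu}(x)$, and put
$$A=\psi_{T-t_r}\circ R_r\circ\dots\circ\psi_{t_2-t_1}\circ R_1\circ\psi_{t_1}.$$
If $F'$ and $G'$ are graphs of slope at most $1$ over $F(x)$ and $G(x)$, then
$$\log|\det A|_{G'}|-\log|\det A|_{F'}|\ge S^X_T(x)+\sum_{\nu=1}^r(\theta(R_\nu)-b)-C_1.$$
\end{Lemma}

\begin{proof}
Take $L$ with $2C_0^2{\rm e}^{-cL}\le1$. By induction, the images of $F'$ and $G'$ have slope at most $C_0$ just before $R_1$, at most $2C_0^2{\rm e}^{-cL}$ just before each later $R_\nu$, and at most $2C_0^2$ at time $T$. So we may compute determinants with projected volumes, at the cost of a bounded error.

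With these volumes, $\psi_t$ has the same determinant on a graph as on its base. Thus the factors $\psi$ contribute exactly $S^X_T(x)$. On graphs of slope zero, $R_\nu$ has determinant ${\rm e}^{-\theta(R_\nu)}$ over $F$. It has determinant $1$ over $G$, because it induces the identity on $N/G$. Hence, for large $L$, each $R_\nu$ with $\nu\ge2$ contributes at least $\theta(R_\nu)-b$. The contribution of $R_1$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pro:perturbation}]
By \eqref{e:closed} and Lemma~\ref{Lem:robust}, we may take $\cU$ to be a ball in $\cU_{Q,p}\cap\cU_{Q,q}$ so small that:
\begin{itemize}
\item[(U1)] $m(\Lambda_Q(Y)\setminus\Lambda)<\eps/3$ for $Y\in\cU$;
\item[(U2)] if $Y_k\in\cU$ and $e_k\in\Gamma_Q(Y_k)$ tends to $e\in\Gamma_Q(X)$, then every limit of the spaces $F$ or $G$ of $Y_k$ at $e_k$ has slope at most $1$ for the splitting of $X$ at $e$.
\end{itemize}
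We will choose, in this order, a model field, a cross-section, a time $T$, and a sequence of perturbations.

\paragraph{The model.}
Let $e_1,\dots,e_n$ be the standard basis of $\RR^n$. Choose a smooth function $H$ compactly supported in $(0,1)^n$, with $\partial_q\partial_nH\not\equiv0$, and extend it $\ZZ^n$-periodically. The field
$$V=\kappa\,\big((\partial_nH)e_q-(\partial_qH)e_n\big)$$
is divergence-free. The constant $\kappa>0$ will be small in terms of $X$, $Q$ and $\cU$ only. Let $h$ be the time-one map of $V$, and let $h_n$ be its last coordinate. For small $\kappa$, the function $\partial_nh_n$ is positive and non-constant, and its integral over the unit cube is $1$. By Jensen's inequality, $\vartheta=-\log\partial_nh_n$ has mean
$$\bar\vartheta=\int_{[0,1]^n}\vartheta>0.$$

An \emph{adapted frame} at $x\in\Lambda$ is a linear map $\iota:\RR^p\times\RR^{q-p}\times\RR^{n-q}\to N_x$ sending the three factors isometrically onto $E$, $E^c$ and $F$. These maps and their inverses are uniformly bounded. The image of $Dh(v)-I$ lies in the span of $e_q$ and $e_n$. Hence, for small $\kappa$,
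\begin{equation}\label{e:model}
R=\iota\circ Dh(v)\circ\iota^{-1}\ \text{ is admissible, and }\ \theta(R)=\vartheta(v).
\end{equation}
Let $L$ and $C_1$ be given by Lemma~\ref{Lem:linear} for $b=\bar\vartheta/2$. We also use a fixed smooth function $\zeta\ge0$, compactly supported in $(0,1)$, with integral $1$.

\paragraph{The cross-section.}
Let $\Lambda'$ be the set of non-periodic points of $\Lambda$. Each point of $\Lambda'$ lies in a smooth open $n$-disc $D$ such that $X$ makes an angle less than $\pi/4$ with the normal of $D$, and $(z,t)\mapsto\varphi_t(z)$ is injective on $\overline D\times[-L,L]$. In these coordinates $m$ is the product of a measure on $D$, the \emph{flux}, with $dt$.

Countably many of the open sets $\Orb(D_a)$ cover $\Lambda'$. The sets
$$\Lambda'_a=\big(\Lambda'\cap\Orb(D_a)\big)\setminus\bigcup_{a'<a}\Orb(D_{a'})$$
are invariant and disjoint. By inner regularity of the flux, there are finitely many compact sets $K_a\subset D_a\cap\Lambda'_a$ whose union $K$ satisfies
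\begin{equation}\label{e:section}
m(\Lambda\setminus\Orb(K))<\eps/3.
\end{equation}
The compact sets $\varphi_{[-L,L]}(K_a)$ are disjoint. So, for a union $\Sigma$ of small neighborhoods of the $K_a$ in the $D_a$, the map $(z,t)\mapsto\varphi_t(z)$ embeds $\overline\Sigma\times[-L,L]$.

Define $\rho(\varphi_s(z))=\zeta(s)$ for $z\in K$ and $s\in[0,1]$, and $\rho=0$ elsewhere. The integral of $\rho$ over the invariant set $\{\rho^*_X=0\}$ is zero, so this set meets $K$ in a set of zero flux. Therefore $\omega=b\,\rho^*_X\ge0$ is positive almost everywhere on $\Orb(K)$. Choose $\eta>0$ such that $\int_A\omega\,dm<\eta$ implies $m(A\cap\Orb(K))<\eps/3$.

\paragraph{Reduction to a finite time.}
For $T>2$ and $Y\in\cU$, put
$$I_T(Y)=\int_{\Lambda_Q(Y)}\max\{\omega-S^Y_T/T,\,0\}\,dm.$$
This is upper semicontinuous in $Y$, by Lemma~\ref{Lem:robust}, the closedness of $\Lambda_Q$ and Fatou's lemma. The set $A=\{x\in\Lambda_Q(Y):J_Y(x)\le0\}$ is $Y$-invariant, so
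$$\int_AS^Y_T/T\,dm=\int_AJ_Y\,dm\le0.$$
It follows that $\int_A\omega\,dm\le I_T(Y)$. If $I_T(Y)<\eta$, then (U1) and \eqref{e:section} give $m(A)<\eps$. So it is enough to find one $T$ and one $Y\in\cU$ with $I_T(Y)<\eta$.

\paragraph{The perturbations.}
Fix $T>2$, and take smooth fields $X_k\to X$ in $\cX^1_m(M)$. We construct $Y_k$ for large $k$, dropping $k$ from some of the notation.

At each $z\in K$ choose a smooth chart $\gamma:(\RR^n,0)\to(\Sigma,z)$ in which the flux of $X_k$ has constant density, and such that $\pi_z\circ D\gamma(0)$ is an adapted frame for $X$. The sets $\gamma([-r,r]^n)$, with $r$ small, have bounded eccentricity. By Vitali's covering theorem, finitely many disjoint sets
$$\Delta_j=\gamma_j([-r_j,r_j]^n)$$
cover $K$ up to flux $1/k$. We take them of diameter less than $1/k$, and so small that $D\gamma_j$ varies by less than $1/k$ on $[-r_j,r_j]^n$, in a fixed finite atlas of $M$.

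Choose a small $\delta_j>0$ with $r_j/\delta_j\in\ZZ$. Then $\Delta_j$ is divided into \emph{cells}, the images of the lattice cubes of side $\delta_j$. Let $V_j$ be the image under $\gamma_j$ of the field $v\mapsto\delta_jV(v/\delta_j)$. It preserves the flux of $X_k$ and vanishes near the boundary of each cell. On the \emph{box} $\varphi^{X_k}_{[0,1]}(\Delta_j)$, put
$$Z_j(\varphi^{X_k}_s(z))=\zeta(s)\,\Phi^{X_k}_s(V_j(z)),$$
and extend $Z_j$ by zero. The boxes are embedded and disjoint for large $k$. Define
$$Y_k=X_k+\sum_jZ_j.$$
In the coordinates $(z,s)$ of a box, $Y_k=\partial_s+\zeta(s)V_j(z)$. So $Y_k$ is smooth and divergence-free. If $h^{(j)}$ is the time-one map of $V_j$, then
\begin{equation}\label{e:crossing}
\varphi^{Y_k}_1(z)=\varphi^{X_k}_1(h^{(j)}(z))\qquad(z\in\Delta_j).
\end{equation}

As $\delta_j\to0$ we have
$$\|Z_j\|_{C^0}=O(\delta_j),\qquad\|Z_j\|_{C^1}\le C_2\kappa+O(\delta_j),$$
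where $C_2$ does not depend on $\kappa$, $\Sigma$, $T$ or $k$. Indeed, the only term in the derivative of $Z_j$ without a factor $\delta_j$ is
$$\zeta(s)\,\Phi^{X_k}_s\circ D\gamma_j\circ DV\circ D\gamma_j^{-1}\circ Dz.$$
Here $Dz$ is $\Phi^{X_k}_{-s}$ followed by the projection onto $T\Sigma$ along $X_k$. That projection has norm at most $2$, however small the flow speed is. The other factors are uniformly bounded, and $\|DV\|=O(\kappa)$.

Thus, if $\kappa$ was chosen small at the start and the $\delta_j$ are small enough, then $Y_k\in\cU$ for large $k$, and $Y_k\to X$ in the $C^0$ topology. Since the Lipschitz constants are bounded, the flows converge uniformly on bounded time intervals.

For $z\in\Delta_j$ and $s\in[0,1]$, put
$$\rho_k(\varphi^{Y_k}_s(z))=\zeta(s),\qquad
\xi_j(\varphi^{Y_k}_s(z))=\zeta(s)\big(\vartheta(\gamma_j^{-1}(z)/\delta_j)-\bar\vartheta\big).$$
Extend $\rho_k$ by zero off the boxes, and $\xi_j$ by zero off the $j$-th box. Let $\Xi_k=\sum_j\xi_j$. The union of the $\Delta_j$ lies in the $1/k$-neighborhood of the compact set $K$, and covers $K$ up to flux $1/k$. Also, the flow box charts of $X_k$ converge in $C^1$ to that of $X$. Hence $\rho_k\to\rho$ in $L^1(m)$.

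\begin{Claim}\label{Cl:variance}
There is $C_3$, independent of $T$, such that for large $k$ the numbers $\delta_j$ can be chosen arbitrarily small and so that
$$\Big\|\int_0^T\Xi_k\circ\varphi^{Y_k}_t\,dt\Big\|_{L^2}^2\le C_3T.$$
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Cl:variance}]
Put $c_{jj'}(t)=\int\xi_j\cdot(\xi_{j'}\circ\varphi^{Y_k}_t)\,dm$. For large $k$, no box meets its own image at a time $2\le|t|\le T$. Otherwise, passing to the limit would give a periodic point of $X$ in $K$. So $c_{jj}(t)=0$ at these times.

Now choose $\delta_1,\delta_2,\dots$ successively, and write $Y^{(j)}=X_k+Z_1+\dots+Z_j$. The function $\xi_j$ depends on $\delta_j$ but not on the other scales. It is uniformly bounded. In the box coordinates it has zero integral on each set $(\text{cell})\times\{s\}$, since the flow of $V_j$ preserves the cells and the flux. Hence $\xi_j\to0$ weakly in $L^2$ as $\delta_j\to0$.

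At the same time, the flow of $Y^{(j)}$ tends to that of $Y^{(j-1)}$, uniformly for $|t|\le T$. These flows preserve $m$. Approximating $\xi_{j'}$ by continuous functions, we get for $j'<j$
$$\sup_{|t|\le T}\big\|\xi_{j'}\circ\varphi^{Y^{(j)}}_t-\xi_{j'}\circ\varphi^{Y^{(j-1)}}_t\big\|_{L^2}\to0.$$
The limit functions, for $|t|\le T$, form a compact subset of $L^2$. So the correlations of $\xi_j$ with the earlier functions tend to zero uniformly in $|t|\le T$. The correlations among the earlier functions change arbitrarily little. Since there are finitely many boxes, we can arrange that
$$\sum_{j\ne j'}|c_{jj'}(t)|\le1/T\qquad(|t|\le T).$$
Expanding the square in the claim now gives the bound $4T\|\Xi_k\|_\infty^2+T$.
\end{proof}

We fix such a choice for each large $k$.

\begin{Claim}\label{Cl:gain}
There is $C_4$, independent of $T$, with the following property. For every $x\in\Lambda$ and all sufficiently large $k$ such that $x\in\Lambda_Q(Y_k)$,
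$$S^{Y_k}_T(x)\ge S^X_T(x)+\int_0^T(b\rho_k+\Xi_k)(\varphi^{Y_k}_t(x))\,dt-C_4.$$
\end{Claim}

\begin{proof}[Proof of Claim~\ref{Cl:gain}]
It is enough to show that every infinite sequence of such $k$ has a subsequence satisfying the inequality. Remove an interval of length at most $1$ from each end of $[0,T]$, so that the remaining $Y_k$-orbit segment makes only complete crossings of boxes. This changes each term by a uniformly bounded amount.

Pass to a subsequence along which the ends of the interval converge, the number $r\le T$ of crossings is constant, and the entrance times converge to times $t_\nu$. These times are at least $1$ apart, and $\varphi^X_{t_\nu}(x)\in K$. By the choice of $\Sigma$, they are at least $L$ apart.

Between crossings the linear Poincar\'e flow of $Y_k$ is that of $X_k$, which converges to that of $X$. By \eqref{e:crossing}, a crossing starting at $z\in\Delta_j$ inserts the additional factor
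$$\pi_{h^{(j)}(z)}\circ Dh^{(j)}(z)\circ(\pi_z|_{T_z\Sigma})^{-1},$$
where the projections are those of $X_k$. Pass to a further subsequence so that, at the $\nu$-th crossing, the point $\gamma_j^{-1}(z)/\delta_j$ converges modulo $\ZZ^n$ to some $v_\nu$, and the frames at the centers $\gamma_j(0)$ converge. The limit frame is adapted at $\varphi^X_{t_\nu}(x)$, by continuity of the splitting. By \eqref{e:model}, the inserted factors converge to admissible maps $R_\nu$ with $\theta(R_\nu)=\vartheta(v_\nu)$.

By (U2), we may also assume that the spaces $F$ and $G$ of $Y_k$ at the initial point converge to graphs of slope at most $1$. Lemma~\ref{Lem:linear} then shows that, on the shortened segment, the limit of $S^{Y_k}-S^X$ is at least $\sum_\nu(\vartheta(v_\nu)-b)-C_1$. On the other hand, the integral of $b\rho_k+\Xi_k$ over the $\nu$-th crossing converges to
$$b+\vartheta(v_\nu)-\bar\vartheta=\vartheta(v_\nu)-b.$$
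Take $C_4$ larger than $C_1+1$ plus the bound for the removed intervals.
\end{proof}

\paragraph{Conclusion.}
Suppose that a regular point $x$ of $X$ lies in $\Lambda_Q(Y_k)$ for infinitely many $k$. By $C^0$ convergence, $u_X(\varphi^X_t(x))\in Q$ for all $t$, so $x\in\Lambda$. Hence $m(\Lambda_Q(Y_k)\setminus\Lambda)\to0$. The measure of the set of $x\in\Lambda\cap\Lambda_Q(Y_k)$ where the inequality of Claim~\ref{Cl:gain} fails also tends to zero. The two claims and the convergence $\rho_k\to\rho$ therefore give
\begin{align*}
\limsup_{k\to\infty}I_T(Y_k)\le{}&\int_\Lambda\max\{-S^X_T/T,\,0\}\,dm
+b\,\Big\|\rho^*_X-\frac1T\int_0^T\rho\circ\varphi^X_t\,dt\Big\|_{L^1}\\
&+\sqrt{C_3/T}+C_4/T.
\end{align*}
As $T\to\infty$, the first term tends to zero because $J_X\ge0$ on $\Lambda$, and the second by the ergodic theorem. Taking $T$ large and then $k$ large gives $I_T(Y_k)<\eta$. This proves Proposition~\ref{Pro:perturbation}.
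\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:dichotomy}]
Let $\cR$ be given by Proposition~\ref{Pro:generic}, and let $X\in\cR$. Say that a point has \emph{type} $(p,q)$ if exactly $p$ of its exponents $\lambda_j$ are negative and exactly $q$ are non-positive. By \eqref{e:sum}, almost every point has type $(0,n)$, or lies in $\Nuh(X)$, or has a \emph{mixed} type with $1\le p<q\le n-1$. A type \emph{occurs} if its points have positive volume.

Suppose that a mixed type occurs. We first arrange, replacing $X$ by $-X$ if necessary, that some occurring mixed type $(p,q)$ satisfies
\begin{equation}\label{e:sign}
\lambda_{p+1}\ge0\quad\text{almost everywhere on }M.
\end{equation}
If $m(\Nuh(X))=0$, take an occurring mixed type with the largest $p$. Otherwise Theorem~\ref{Thm:nuh} shows that almost all points of $\Nuh(X)$ have the same type $(i,i)$, and that $\lambda_i<\lambda_{i+1}$ almost everywhere on $M$. So every occurring mixed type satisfies $p\ge i$ or $q\le i$. Reversing time replaces $(p,q)$ by $(n-q,n-p)$, and $i$ by $n-i$. We may therefore assume that a mixed type with $p\ge i$ occurs. Again, one with the largest $p$ satisfies \eqref{e:sign}.

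By Item 3 of Proposition~\ref{Pro:generic} and Lemma~\ref{Lem:robust}, there is $Q$ with $X\in\cU_{Q,p}\cap\cU_{Q,q}$ and $z_{Q,p,q}(X)>0$. By \eqref{e:sign} and Item 1, Proposition~\ref{Pro:perturbation} applies. It gives fields $Y\in\cR$ arbitrarily close to $X$ with $z_{Q,p,q}(Y)<z_{Q,p,q}(X)/2$. This contradicts Item 6. So no mixed type occurs.

If $m(\Nuh(X))=0$, we are in the first case of the theorem. Otherwise, by Theorem~\ref{Thm:nuh}, $X$ has no singularity and has a dominated splitting over $M$. Then the type $(0,n)$ cannot occur, so $\Nuh(X)$ has full measure. By Theorem~\ref{Thm:nuh}, $X$ is nonuniformly Anosov, $m$ is ergodic, and almost every orbit is dense. In particular the exponents are almost everywhere constant. If $\lambda_j<\lambda_{j+1}$, then Item 3 and Proposition~\ref{Pro:nosingularity} give a dominated splitting of index $j$ over $M$. Together these splittings extend the Oseledets splitting.
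\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:singular}]
A singularity excludes the second case of Theorem~\ref{Thm:dichotomy}, and an orbit whose exponents all vanish has no dominated splitting. If the Euler characteristic is non-zero, every field has a singularity. Finally, for $d\equiv1\pmod4$, the bundle $TS^d$ has no subbundle of rank between $2$ and $d-2$ \cite[\S27]{St}. A nonuniformly Anosov field would give one: the sum of $\RR X$ and the smaller of $E$ and $F$.
\end{proof}

\section{Metric entropy}

In this section we prove Theorem~\ref{Thm:entropy}. The tangent flow may have no dominated splitting, so we carry out the volume estimate of Ma\~n\'e \cite{Ma81} and Sun--Tian \cite{ST} on normal sections.

\begin{Lemma}\label{Lem:entropy}
If $X\in\cX^1_m(M)$ has no singularity and $N=E\oplus F$ is a dominated splitting over $M$, then
$$h_m(X)\ge\int\log|\det\psi_1|_F|\,dm>0.$$
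\end{Lemma}

\begin{proof}
Let the splitting be $l$-dominated of index $i$. The integral equals $\int(\lambda_{i+1}+\dots+\lambda_n)\,dm$. It is positive by \eqref{e:sum}, since $\lambda_i<\lambda_{i+1}$.

Fix $\eps>0$. By Lemma~\ref{Lem:Liao} and domination, there is $\beta>0$ such that, on each ball $N_x(\beta)$:
\begin{itemize}
\item if $v-v'$ is a non-zero vector in the cone $\{\|v_E\|\le\|v_F\|\}$, then so is $g_x(v)-g_x(v')$;
\item $Dg_x$ sends graphs of slope at most $1$ over $F$ to graphs of the same kind, and multiplies their projected volume by at least ${\rm e}^{-\eps}|\det\psi^*_l|_{F(x)}|$.
\end{itemize}
Put $x_j=\varphi_{jl}(x)$. Let $A_k(x)$ be the set of $v\in N_x(\beta)$ whose first $k$ images under the maps $g_{x_j}$ stay in the $\beta$-balls. Consider the intersection of $A_k(x)$ with an affine plane parallel to $F(x)$. On it, the map $\pr_F\circ g_{x_{k-1}}\circ\dots\circ g_{x_0}$ is injective, has uniformly bounded image, and has Jacobian at least ${\rm e}^{-\eps k}|\det\psi^*_{kl}|_{F(x)}|$. Since $X$ has no zero, $\psi^*_t$ and $\psi_t$ differ by a bounded factor. By Fubini's theorem,
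$$\operatorname{Leb}(A_k(x))\le C{\rm e}^{\eps k}\,|\det\psi_{kl}|_{F(x)}|^{-1}.$$

Let $\mathcal P$ be a finite partition of sufficiently small diameter, and put $\mathcal P_k=\bigvee_{j=0}^k\varphi_{-jl}(\mathcal P)$. If $y\in\mathcal P_k(x)$, each $\varphi_{jl}(y)$ projects along a short orbit arc to a point $\chi_{x_j}(v_j)$, with $\|v_j\|\le\beta$ and $v_{j+1}=g_{x_j}(v_j)$. So $\mathcal P_k(x)\subset\varphi_{[-1,1]}(\chi_x(A_k(x)))$. Hence
$$H_m(\mathcal P_k)=-\int\log m(\mathcal P_k(x))\,dm\ge kl\int\log|\det\psi_1|_F|\,dm-\eps k-C'.$$
Divide by $kl$, let $k\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:entropy}]
Let $\mathcal L(Y)$ be the integral of the sum of the positive exponents of $Y$. By the subadditive ergodic theorem,
$$\mathcal L(Y)=\inf_{k\ge1}\frac1k\int\log\max_{0\le j\le d}\|\wedge^j\Phi^Y_k\|\,dm.$$
So $\mathcal L$ is upper semicontinuous. Ruelle's inequality gives $h_m\le\mathcal L$.

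Let $X\in\cR$. In the first case of Theorem~\ref{Thm:dichotomy}, $h_m(X)=\mathcal L(X)=0$, and $0\le h_m(Y)\le\mathcal L(Y)\to0$ as $Y\to X$.

In the second case, let $E\oplus F$ be the splitting separating the negative and the positive exponents. Nearby fields $Y$ have no singularity and have a continuation $E_Y\oplus F_Y$. By Lemma~\ref{Lem:entropy},
$$\int\log|\det\psi^Y_1|_{F_Y}|\,dm\le h_m(Y)\le\mathcal L(Y).$$
The left side is continuous in $Y$, the right side is upper semicontinuous, and they agree at $X$. This proves the entropy formula and the continuity at $X$. The last assertion follows from Theorem~\ref{Thm:dichotomy} and Lemma~\ref{Lem:entropy}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ArB} V. Ara\'ujo and M. Bessa, Dominated splitting and zero volume for incompressible three flows, \emph{Nonlinearity} 21 (2008).

\bibitem{AvB} A. Avila and J. Bochi, Nonuniform hyperbolicity, global dominated splittings and generic properties of volume-preserving diffeomorphisms, \emph{Trans. Amer. Math. Soc.} 364 (2012).

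\bibitem{ACW} A. Avila, S. Crovisier and A. Wilkinson, Diffeomorphisms with positive metric entropy, \emph{Publ. Math. IH\'ES} 124 (2016).

\bibitem{BaB} A. Baraviera and C. Bonatti, Removing zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 23 (2003).

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge Univ. Press, 2007.

\bibitem{Be07} M. Bessa, The Lyapunov exponents of generic zero divergence three-dimensional vector fields, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

\bibitem{Be08} M. Bessa, A generic incompressible flow is topological mixing, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008).

\bibitem{BR07} M. Bessa and J. Rocha, Removing zero Lyapunov exponents in volume-preserving flows, \emph{Nonlinearity} 20 (2007).

\bibitem{BR13} M. Bessa and J. Rocha, Contributions to the geometric and ergodic theory of conservative flows, \emph{Ergodic Theory Dynam. Systems} 33 (2013); arXiv:0810.3855.

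\bibitem{BeV} M. Bessa and P. Varandas, On the entropy of conservative flows, \emph{Qual. Theory Dyn. Syst.} 10 (2011).

\bibitem{Bo02} J. Bochi, Genericity of zero Lyapunov exponents, \emph{Ergodic Theory Dynam. Systems} 22 (2002).

\bibitem{Bo10} J. Bochi, $C^1$-generic symplectic diffeomorphisms: partial hyperbolicity and zero centre Lyapunov exponents, \emph{J. Inst. Math. Jussieu} 9 (2010).

\bibitem{BoV} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005).

\bibitem{BC} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004).

\bibitem{BDV} C. Bonatti, L. D\'\i az and M. Viana, \emph{Dynamics Beyond Uniform Hyperbolicity}, Springer, 2005.

\bibitem{CV} M. Carvalho and P. Varandas, (Semi)continuity of the entropy of Sinai probability measures for partially hyperbolic diffeomorphisms, arXiv:1504.07407.

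\bibitem{Do} C. Doering, Persistently transitive vector fields on three-dimensional manifolds, in \emph{Dynamical Systems and Bifurcation Theory}, Pitman Res. Notes Math. 160, 1987.

\bibitem{Ga} S. Gan, A generalized shadowing lemma, \emph{Discrete Contin. Dyn. Syst.} 8 (2002).

\bibitem{GY} S. Gan and D. Yang, Morse--Smale systems and horseshoes for three dimensional singular flows, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018).

\bibitem{HPT} H. Hu, Ya. Pesin and A. Talitskaya, Every compact manifold carries a hyperbolic Bernoulli flow, in \emph{Modern Dynamical Systems and Applications}, Cambridge Univ. Press, 2004.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge Univ. Press, 1995.

\bibitem{Ke} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow, \emph{Discrete Contin. Dyn. Syst.} 13 (2005).

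\bibitem{Li} S. Liao, On $(\eta,d)$-contractible orbits of vector fields, \emph{Systems Sci. Math. Sci.} 2 (1989).

\bibitem{Ma81} R. Ma\~n\'e, A proof of Pesin's formula, \emph{Ergodic Theory Dynam. Systems} 1 (1981).

\bibitem{Ma83} R. Ma\~n\'e, Oseledec's theorem from the generic viewpoint, \emph{Proc. Int. Congress of Mathematicians} (Warsaw, 1983).

\bibitem{PS} C. Pugh and M. Shub, Ergodic attractors, \emph{Trans. Amer. Math. Soc.} 312 (1989).

\bibitem{Ro} C. Robinson, Generic properties of conservative systems, \emph{Amer. J. Math.} 92 (1970).

\bibitem{RRTU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Tahzibi and R. Ures, New criteria for ergodicity and nonuniform hyperbolicity, \emph{Duke Math. J.} 160 (2011).

\bibitem{SW} M. Shub and A. Wilkinson, Pathological foliations and removable zero exponents, \emph{Invent. Math.} 139 (2000).

\bibitem{St} N. Steenrod, \emph{The Topology of Fibre Bundles}, Princeton Univ. Press, 1951.

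\bibitem{ST} W. Sun and X. Tian, Dominated splitting and Pesin's entropy formula, \emph{Discrete Contin. Dyn. Syst.} 32 (2012).

\bibitem{Vi} T. Vivier, Projective hyperbolicity and fixed points, \emph{Ergodic Theory Dynam. Systems} 26 (2006).

\bibitem{WX} L. Wen and Z. Xia, $C^1$ connecting lemmas, \emph{Trans. Amer. Math. Soc.} 352 (2000).

\bibitem{WY} X. Wen and D. Yang, On the partial hyperbolicity of robustly transitive sets with singularities, arXiv preprint, January 2020.

\bibitem{Zu} C. Zuppa, R\'egularisation $C^\infty$ des champs vectoriels qui pr\'eservent l'\'el\'ement de volume, \emph{Bol. Soc. Brasil. Mat.} 10 (1979).

\end{thebibliography}

\end{document}
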